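\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Domains of attraction for roots of random polynomials]
{Roots of random polynomials with arbitrary i.i.d.\ coefficients:
all limit laws and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Zaporozhets [\emph{Ann.\ Probab.} \textbf{41} (2013)] proved that
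the rescaled roots of a polynomial $G_n(z)=\sum_{k=0}^n\xi_kz^k$ with i.i.d.\
coefficients have a random limiting distribution if $\log|\xi_0|$ has a
regularly varying tail. We make no assumption on the tails and find every
nondegenerate limit, together with its exact domain of attraction. There are two
families. A limit carried by countably many circles appears if and only if
$\log|\xi_0|$ lies in a Fr\'echet max-domain of attraction, or in the Gumbel one
with scale tending to infinity. A limit charging no circle appears if and only
if $|\xi_0|$ has a regularly varying tail of index in $(-2,0)$ or a slowly
varying truncated second moment. Only in the last case is the limit
deterministic. We also prove the converse of the Ibragimov--Zeitouni formula for
the expected number of roots near the unit circle.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
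Let $\xi_0,\xi_1,\ldots$ be i.i.d.\ complex random variables. Our only standing
assumption is that $\xi_0$ is not a.s.\ constant. We regard the roots of
\[
G_n(z)=\sum_{k=0}^n\xi_kz^k
\]
as a multiset $\ZZ_n$ of $n$ points on the Riemann sphere $\bar\C$. If the degree
drops, the missing roots are put at $\infty$ (all of them if $G_n\equiv0$).

Ibragimov and Zaporozhets \cite{IZap} showed that the roots cluster a.s.\ near
the unit circle exactly when $\E\log_+|\xi_0|<\infty$. A finer description is
available in two regimes. For $\xi_0$ in the domain of attraction of a
$\beta$-stable law, Ibragimov and Zeitouni \cite{IZei}, extending work of Shepp
and Vanderbei \cite{SV} on Gaussian coefficients, found that
\begin{equation}\label{eq:IZ}
\varphi_n(t):=\frac1n\,\E\,\#\Bigl\{z\in\ZZ_n:\bigl|\log|z|\bigr|\le\frac tn\Bigr\}
\longrightarrow\coth\frac{\beta t}2-\frac2{\beta t},\qquad t>0.
\end{equation}
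For light-tailed coefficients there are also laws of large numbers for the
moduli of the roots; see Yakir \cite{Ya}, Manrique \cite{Ma} and Kawada
\cite{Ka}. The second regime concerns much heavier tails. Put
$z^{\langle b\rangle}=|z|^be^{i\arg z}$ and, for a sequence $b_n>0$,
\[
\Xi_n=\frac1n\sum_{z\in\ZZ_n}\delta\bigl(z^{\langle b_n\rangle}\bigr),
\qquad \bar F(t)=\P[\log|\xi_0|>t].
\]
The main theorem of Kabluchko and Zaporozhets \cite[Theorem 1.1]{KZ} states that
if $\bar F$ is regularly varying with index $-\alpha<0$, then for suitable $b_n$
the measure $\Xi_n$ converges weakly to a random mixture $\Pi_\alpha$ of uniform
distributions on circles. For still heavier tails the roots escape to $0$ and
$\infty$; see \cite{GZ,KZ}.

These results leave three questions open. What happens between the two regimes,
say for $\bar F(t)=e^{-\sqrt t}$? What is the limit of $\Xi_n$ itself, rather
than of its expectation, when the variance is infinite? Which hypotheses are
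necessary, and can other limits occur? We answer all three. The outcome is an
analogue, for roots, of the classical descriptions of stable and max-stable laws
and their domains of attraction.

\subsection{Complex roots}
We consider the following conditions, each with its own normalization $b_n^*$.
In the first two, $t_n$ satisfies $\bar F(t_n)\sim1/n$.
\begin{itemize}
\item[$(\mathrm F_\alpha)$] For $0<\alpha<\infty$: $\bar F$ is regularly varying
with index $-\alpha$. Here $b_n^*=n/t_n$.
\item[$(\mathrm F_\infty)$] $\bar F>0$, and there is a function $a(t)\to\infty$
such that $\bar F(t+va(t))/\bar F(t)\to e^{-v}$ as $t\to\infty$, for all
$v\in\R$. Here $b_n^*=n/a(t_n)$.
\item[$(\mathrm S_\beta)$] For $0<\beta<2$: $\P[|\xi_0|>t]$ is regularly varying
with index $-\beta$. Here $b_n^*=n$.
\item[$(\mathrm S_2)$] $\E[|\xi_0|^2;|\xi_0|\le t]$ is slowly varying. Here
$b_n^*=n$.
\end{itemize}
They involve only $|\xi_0|$. No centering, symmetry or balance of tails is
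required.

Next we define the limits. Let $\Lambda_r$ be the uniform distribution on
$\{|z|=r\}$. To a convex function $\Phi$ with $\Phi'(-\infty)=0$ and
$\Phi'(+\infty)=1$ we attach the probability measure
$\Pi[\Phi]=\int_\R\Lambda_{e^x}\,d\Phi'(x)$. Let $(U_i,W_i)_{i\ge1}$, with
$W_1<W_2<\cdots$, be a Poisson process of unit intensity on
$[0,1]\times(0,\infty)$. For a nonincreasing $q:(0,\infty)\to\R$ put
\[
\Phi_q(x)=\sup_i\bigl(q(W_i)+xU_i\bigr).
\]
Let $q_\alpha(w)=w^{-1/\alpha}$ and $q_\infty(w)=-\log w$. Further, let
$\zeta_1,\zeta_2,\ldots$ be independent and uniform on the unit circle, and put
\[
R_\beta(x)=\E_\zeta\log\Bigl|\sum_iW_i^{-1/\beta}e^{xU_i}\zeta_i\Bigr|
\quad(0<\beta<2),\qquad
R_2(x)=\frac12\log\int_0^1e^{2xu}\,du,
\]
where $\E_\zeta$ averages over the $\zeta_i$ only. Finally, set
\[
\Pi_\alpha=\Pi[\Phi_{q_\alpha}]\quad(0<\alpha\le\infty),\qquad
\Theta_\beta=\Pi[R_\beta]\quad(0<\beta\le2).
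\]
For finite $\alpha$ this is the measure of \cite{KZ}, because $\Phi_{q_\alpha}$
is the Legendre dual of the concave majorant used there.

\begin{theorem}\label{th:direct}
Let $b_n=b_n^*$. Then, weakly as random probability measures on $\bar\C$,
\[
\Xi_n\to\Pi_\alpha\ \text{ under }(\mathrm F_\alpha),\ 0<\alpha\le\infty;\qquad
\Xi_n\to\Theta_\beta\ \text{ under }(\mathrm S_\beta),\ 0<\beta\le2.
\]
\end{theorem}

The case $\alpha<\infty$ is the theorem of \cite{KZ}, and the case $\beta=2$
overlaps with \cite{Ya,Ma,Ka}. As an example of $(\mathrm F_\infty)$, take
$\bar F(t)=\exp(-t^\rho)$ with $0<\rho<1$. The roots then lie on random circles
at distance of order $(\log n)^{1/\rho-1}/n$ from the unit circle.

Our main result is that the list is complete. Call a random probability measure
on $\bar\C$ \emph{proper} if it a.s.\ gives no mass to $\{0,\infty\}$ and is not
a.s.\ concentrated on the unit circle. Some such restriction is needed: for any
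coefficients one obtains an improper limit by making $b_n$ very small.

\begin{theorem}\label{th:converse}
Suppose that, for some sequence $b_n>0$, the measures $\Xi_n$ converge weakly to
a proper random measure $\Xi$. Then $(\mathrm F_\alpha)$ holds for some
$\alpha\in(0,\infty]$, or $(\mathrm S_\beta)$ holds for some $\beta\in(0,2]$.
Moreover, $b_n/b_n^*\to c\in(0,\infty)$, and $\Xi$ is distributed as the image of
$\Pi_\alpha$, respectively $\Theta_\beta$, under $z\mapsto z^{\langle c\rangle}$.
\end{theorem}

\subsection{Properties of the limiting measures}

\begin{proposition}\label{pr:prop}
The measures $\Pi_\alpha$ and $\Theta_\beta$ are proper, and the following hold.
\begin{enumerate}
\item Almost surely, $\Pi_\alpha$ is carried by countably many circles, whereas
$\Theta_\beta$ charges no circle centered at the origin.
\item No two of these measures have the same law, even after maps
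$z\mapsto z^{\langle c\rangle}$ with $c>0$ are applied.
\item The only deterministic one is $\Theta_2$.
\end{enumerate}
\end{proposition}

Thus the radial distribution of the roots becomes random as soon as
$(\mathrm S_2)$ fails. In particular, for $\beta<2$ formula \eqref{eq:IZ} gives
the mean of a nondegenerate random profile.

\subsection{The expected number of roots}
At scale $1/n$, convergence of the expectation alone forces regular variation.

\begin{theorem}\label{th:mean}
The limit $\varphi(t)=\lim_n\varphi_n(t)$ exists for all $t>0$ and satisfies
$\varphi(+\infty)=1$ if and only if $(\mathrm S_\beta)$ holds for some
$\beta\in(0,2]$. In this case $\varphi$ is given by \eqref{eq:IZ}.
\end{theorem}

\begin{remark}
For general $b_n$, convergence of the mean radial distribution is strictly
weaker than convergence in law. Let $\bar F(t)=\exp(-\int_0^t\beta(u)\,du)$ with
$\beta(u)=1+\frac12\sin\log(1+u)$, and let $b_n=\beta(t_n)n$. None of our
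conditions holds. By Proposition \ref{pr:fine} and \eqref{eq:meanR} below, the
subsequential limits are rescaled measures $\Theta_\beta$, all with the same
mean. We do not characterize convergence of the mean for general $b_n$.
\end{remark}

\subsection{Emergence of the limits}
By Jensen's formula, the radial distribution of the roots is the second
derivative of the circular mean of $\log|G_n|$. The main lemma (Section
\ref{s:main}) shows that, for any law of $\xi_0$, this mean is within $O(1)$ of
the logarithm of the $L^2$ norm. When $b_n\ll n$ the error is negligible, and a
problem about maxima remains. When $b_n\asymp n$ the error matters, and it is
computed from the fact that the phases of the dominant terms become independent
(Section \ref{s:limits}).

The difficulty in Theorem \ref{th:converse} is that the roots do not change when
all coefficients are multiplied by a constant. So they do not directly show the
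size of the largest coefficient, which is what the classical theory needs. We
recover its law from the innermost roots (Section \ref{s:level}). At scale $1/n$
we also need a Mercerian argument (Section \ref{s:bounded}).

Several ingredients are borrowed. The main lemma rests on theorems of Nazarov
\cite{Na} and of Nazarov, Nishry and Sodin \cite{NNS}. Symmetrization was
combined with the latter by Do \cite{Do}, and a dichotomy between few and many
large coefficients, based on Tur\'an's lemma, appears in S\"oze \cite{So}.
Counting roots through logarithmic integrals and through the value distribution
at a random angle follows \cite{Ya,AP,Ka}. Local limits for stable coefficients
were found by Iksanov, Kabluchko and Marynych \cite{IKM}. Lemma \ref{le:level}
is in the spirit of Kotlarski's lemma \cite{Ko}.

\section{The main lemma}\label{s:main}

Let $\mm$ be the uniform distribution on $[0,2\pi)$, let $\|\cdot\|$ be the norm
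of $L^2(\mm)$, and let $\mathbf P=\P\otimes\mm$. The event
$\xi_0=\dots=\xi_n=0$ has exponentially small probability. On it, all
differences of logarithms are defined to be $0$. Positive constants $c,C$ may
change from line to line.

We use two published results, in which $C$ is absolute. The Tur\'an--Nazarov
inequality \cite{Na} says that if $P=\sum_{j=1}^Md_je^{ik_j\theta}$ with distinct
integers $k_j$, and $\mm(E)>0$, then
\begin{equation}\label{eq:TN}
\sum_j|d_j|\le\bigl(C/\mm(E)\bigr)^{M-1}\sup_E|P|.
\end{equation}
By \cite[Corollary 1.2]{NNS}, if $\epsilon_k$ are independent symmetric signs
and $\sum|d_k|^2=1$, then
\begin{equation}\label{eq:NNS}
\E\int\Bigl|\log\Bigl|\sum_k\epsilon_kd_ke^{ik\theta}\Bigr|\Bigr|^p\,d\mm
\le(Cp)^{6p},\qquad p\ge1.
\end{equation}

\begin{lemma}\label{le:main}
Let $c_0,\dots,c_n>0$ and $f(\theta)=\sum_{k=0}^nc_k\xi_ke^{ik\theta}$. For every
$p\ge1$,
\[
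\E\int\bigl|\log|f|-\log\|f\|\bigr|^p\,d\mm\le C,
\]
where $C$ depends only on $p$ and on the law of $\xi_0$.
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $\mathbf P[|f|>e^t\|f\|]\le e^{-2t}$. So it is
enough to show that the event $\mathcal B=\{|f|<e^{-t}\|f\|\}$ has probability
$O(t^{-p})$ for every $p$, uniformly in $n$ and in the weights. Let $t$ be large
and $M=\lceil\sqrt t\,\rceil$. Write $f=P+r$, where $P$ consists of the $M$ terms
with the largest coefficients.

\emph{Case 1: $\|r\|\le e^{-t/2}\|f\|$.} Then $\|P\|\ge\|f\|/2$. On $\mathcal B$
we have either $|r|>e^{-t/4}\|f\|$ or $|P|\le4e^{-t/4}\|P\|$. The first set of
angles has measure at most $e^{-t/2}$. By \eqref{eq:TN}, the second has measure
at most $Ce^{-c\sqrt t}$.

\emph{Case 2: $\|r\|>e^{-t/2}\|f\|$.} On $\mathcal B$ we now have
$|f|<e^{-t/2}\|r\|$. If $(n+1)\P[\xi_0\ne0]\le M/2$, then Chernoff's bound shows
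that $r=0$ outside an event of probability $e^{-cM}$, and we are done. Otherwise
there is a deterministic $\rho>0$ such that
\[
\Sigma=\sum_k\min\bigl(1,c_k^2|\xi_k|^2/\rho^2\bigr)
\quad\text{satisfies}\quad\E\Sigma=M/2.
\]
Outside an event of probability $e^{-cM}$ we have $\Sigma\le M$. Then at most $M$
coefficients have modulus $\ge\rho$, so that $\|r\|^2\le\rho^2\Sigma\le M\rho^2$.
It remains to bound $\mathbf P[|f|<\tau]$ for $\tau=e^{-t/2}\sqrt M\rho$.

Let $\tilde f$ be built from an independent copy $(\tilde\xi_k)$ of the
coefficients. By the Cauchy--Schwarz inequality,
\[
\mathbf P[|f|<\tau]^2\le\int\P[|f(\theta)|<\tau]^2\,d\mm
\le\mathbf P[|f-\tilde f|<2\tau].
\]
There is $\kappa\in(0,1)$ such that $\P[|w-\xi_0|\ge\kappa|w|]\ge\kappa$ for all
$w\in\C$. For bounded $w$ this follows from nondegeneracy, and for large $w$
from tightness. Hence the sum $\Sigma$ formed with $\xi_k-\tilde\xi_k$ in place
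of $\xi_k$ has mean at least $\kappa^3M/2$. By Chernoff's bound,
$\|f-\tilde f\|\ge\rho$ outside an event of probability $e^{-cM}$. The variables
$\xi_k-\tilde\xi_k$ are independent and symmetric, so we may multiply them by
independent signs and apply \eqref{eq:NNS} conditionally. This gives, for every
$p$,
\[
\mathbf P[|f-\tilde f|<2\tau]\le e^{-cM}+(Cp)^{6p}\bigl(t/2-\log(2\sqrt M)\bigr)^{-p}.
\qedhere
\]
\end{proof}

\section{Convex functions and weak convergence}\label{s:limits}

\subsection{Notation}
For an arbitrary sequence $b_n>0$ put $a_n=n/b_n$ and
$\mu_n=\frac1n\sum_{z\in\ZZ_n}\delta(b_n\log|z|)$. This is a probability measure
on $[-\infty,\infty]$. For $\ell\in\mathbb Z$ let
\[
L_{n,\ell}(s)=\int\log|G_n(e^{s+i\theta})|\,e^{i\ell\theta}\,d\mm,\qquad
L_n=L_{n,0},\qquad H_n(s)=\frac12\log\sum_{k=0}^n|\xi_k|^2e^{2ks}.
\]
Lemma \ref{le:main} gives, uniformly in $n$ and $s$,
\begin{equation}\label{eq:LH}
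\E|L_n(s)-H_n(s)|^2\le C,\qquad\E|L_{n,\ell}(s)|^2\le C\quad(\ell\ne0).
\end{equation}
By Jensen's formula,
\begin{equation}\label{eq:Psi}
\Psi_n(x):=\int_0^x\mu_n([-\infty,y])\,dy=\frac{L_n(x/b_n)-L_n(0)}{a_n}.
\end{equation}
The function $\Psi_n$ is convex and $1$-Lipschitz. The map sending a measure to
this integral is continuous and injective on the compact space of probability
measures on $[-\infty,\infty]$. Hence weak convergence of $\mu_n$ is equivalent
to convergence of the finite-dimensional distributions of $\Psi_n$. Convergence
of processes is always meant in this sense.

Let $E_k$ be standard exponential variables, independent of each other and of
the coefficients. Put $Y_k=\log|\xi_k|-\frac12\log E_k$ and
$T_n(s)=\max_{0\le k\le n}(Y_k+ks)$. Given the coefficients, $e^{-2T_n(s)}$ is
exponential with rate $e^{2H_n(s)}$. Together with \eqref{eq:LH}, this yields
\begin{equation}\label{eq:LT}
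\E|L_n(s)-T_n(s)|\le C.
\end{equation}
We have $\P[Y_k\le v]=e^{-g(v)}$, where
\[
g(v)=-\log\E\exp\bigl(-|\xi_0|^2e^{-2v}\bigr)
\]
is continuous, positive and strictly decreasing to $0$. Define $Q(t)$ by
$g(Q(t))=1/t$, with $Q(t)=-\infty$ if there is no solution. The minima of
$W_i/(n+1)$ over the strips $\lfloor(n+1)U_i\rfloor=k$ are independent standard
exponentials. So, as processes in $s$,
\begin{equation}\label{eq:rep}
T_n(s)\eqd\sup_i\Bigl(Q\Bigl(\frac{n+1}{W_i}\Bigr)+s\lfloor(n+1)U_i\rfloor\Bigr).
\end{equation}
Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}, applied to
$|\xi_0|^2$, takes the following form.
\begin{itemize}
\item[(T)] The relation $g(t+v)/g(t)\to e^{-\beta v}$ (as $t\to\infty$, for all
$v$) is equivalent to $(\mathrm S_\beta)$ if $0<\beta\le2$. If $\beta=0$, it is
equivalent to slow variation of $\P[|\xi_0|>t]$, and then $g(t)\sim\bar F(t)$.
\end{itemize}

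\subsection{Limits at scales larger than $1/n$}

\begin{proposition}\label{pr:coarse}
Suppose that along a subsequence $a_n\to\infty$ and, for some constants $A_n$,
\[
q_n(w):=\frac{Q((n+1)/w)-A_n}{a_n}\to q(w)
\]
at the continuity points of a nonincreasing $q:(0,\infty)\to\R$. Then
$\Psi_n\to\Phi_q-\Phi_q(0)$ along this subsequence. For every such $q$, the
measure $d\Phi_q'$ is a.s.\ a purely atomic probability measure on $\R$.
\end{proposition}

\begin{proof}
By \eqref{eq:Psi}--\eqref{eq:rep}, it suffices to show that
$\sup_i(q_n(W_i)+x\lfloor(n+1)U_i\rfloor/n)\to\Phi_q(x)$ a.s. Each term converges
a.s. The terms with $i\ge j$ are at most $q_n(W_j)+x_+$, which tends to
$q(W_j)+x_+$. As $j\to\infty$ this decreases to $q(\infty)+x_+$, which is at most
$\Phi_q(x)$ because the $U_i$ are dense in $[0,1]$. This proves the convergence.

Density of the $U_i$ also gives $\Phi_q'(-\infty)=0$ and $\Phi_q'(+\infty)=1$.
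For each $x$, either the supremum defining $\Phi_q(x)$ is attained, or it equals
$q(\infty)+x_+$. So wherever $\Phi_q'$ exists, it lies in the countable set
$\{0,1,U_1,U_2,\dots\}$. Therefore $d\Phi'_q$ has no continuous part.
\end{proof}

\subsection{Limits at scale $1/n$}
Let $\sigma\ge0$, and let $\nu$ be a measure on $(0,\infty)$ with
$\int\min(1,r^2)\,\nu(dr)<\infty$. Assume that $\sigma>0$ or that $\nu$ has
infinite mass. Let $(U_i,V_i)$ be a Poisson process on $[0,1]\times(0,\infty)$
with intensity $du\,\nu(dv)$, and let $N$ be an independent standard complex
Gaussian variable. Put
\[
S(x)=\sum_iV_ie^{xU_i}\zeta_i+\sigma N\Bigl(\int_0^1e^{2xu}du\Bigr)^{1/2},
\qquad R(x)=\E_*\log|S(x)|,
\]
where $\E_*$ is the expectation given the Poisson process. With $J_0$ denoting
the Bessel function, let
\[
\psi(r)=\frac{\sigma^2r^2}4+\int\bigl(1-J_0(ry)\bigr)\,\nu(dy).
\]
The characteristic function of $S(x)$ at a point of modulus $r$ is
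$\exp(-\int_0^1\psi(re^{xu})\,du)$.

\begin{proposition}\label{pr:fine}
Let $A_n$ be constants and $\eta=\xi_0e^{-A_n}$. Suppose that along a
subsequence
\begin{equation}\label{eq:levy}
n\,\E\phi(|\eta|)\to\sigma^2\phi_0+\int\phi\,d\nu
\end{equation}
for every bounded continuous $\phi$ on $[0,\infty)$ that has a finite limit
$\phi_0=\lim_{r\downarrow0}\phi(r)/r^2$. Then, along this subsequence,
$L_n(x/n)-L_n(0)\to R(x)-R(0)$, and $L_{n,\ell}(x/n)\to0$ in probability for
$\ell\ne0$. The function $R$ is a.s.\ convex and differentiable.
\end{proposition}

\begin{proof}
\emph{Step 1: regularity of $R$.} Condition on the Poisson process, so that
$\sum V_i^2<\infty$. The conditional characteristic function of $S(x)$ contains a
Gaussian factor or at least five Bessel factors, and $J_0(r)=O(r^{-1/2})$. So it
is integrable over $\C$, and $S(x)$ has a bounded density, locally uniformly in
$x$. Hence $\E_*|\log|S(x)||$ and $\E_*|S(x)|^{-7/4}$ are locally bounded. By
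Khintchine's inequality, $S(x+\eps)=S(x)+\eps S'(x)+O(\eps^2)$ in every
conditional $L^p$. We apply $\log|1+w|\le\Re w+2|w|^{3/2}$ to
$w=S(x+\eps)/S(x)-1$ and use H\"older's inequality. For both signs of $\eps$,
and locally uniformly in $x$, we get
\begin{equation}\label{eq:diff}
R(x+\eps)\le R(x)+\eps\,\E_*\Re\frac{S'(x)}{S(x)}+O(|\eps|^{3/2}).
\end{equation}
In particular, $R$ is continuous.

\emph{Step 2: values at generic angles.} Fix $x_1,\dots,x_d\in\R$ and angles
$\theta_j$ such that $2\pi,\theta_1,\dots,\theta_d$ are linearly independent over
$\mathbb Q$. We claim that
\begin{equation}\label{eq:joint}
\bigl(e^{-A_n}G_n(e^{x_j/n+i\theta_j})\bigr)_{j\le d}\to\bigl(S_j(x_j)\bigr)_{j\le d}
\end{equation}
in distribution. Here the $S_j$ are copies of $S$ that share the Poisson process
and are otherwise independent.

By \eqref{eq:levy}, $\E\min(1,|\eta|^2)=O(1/n)$, so $A_n\to\infty$. We first
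arrange that
\begin{equation}\label{eq:center}
\E[\eta;|\eta|\le1]=o(n^{-1/2}).
\end{equation}
If $\E|\xi_0|^2=\infty$, then $e^{-2A_n}=o(1/n)$, and \eqref{eq:center} follows
from the bound
\[
|\E[\eta;|\eta|\le1]|\le Ke^{-A_n}+\bigl(\P[|\xi_0|>K]\,\E[|\eta|^2;|\eta|\le1]\bigr)^{1/2},
\]
valid for every $K$. If $\E|\xi_0|^2<\infty$, then $\nu=0$. Subtracting
$\E\xi_0$ from all coefficients changes $G_n(e^{x_j/n+i\theta_j})$ by a bounded
geometric sum, and \eqref{eq:center} holds for centered coefficients. In this
case \eqref{eq:joint} is obtained with $\sigma$ replaced by another positive
number. This only adds a constant to $R$, so the proposition is unaffected.

Fix $\tau_1,\dots,\tau_d\in\C$ and put $w_k=\sum_j\tau_je^{x_jk/n+ik\theta_j}$.
The characteristic function to be computed is $\prod_k(1-\delta_k)$, where
\begin{align*}
\delta_k&=\E\chi(\eta,w_k)-i\Re\bigl(w_k\E[\eta;|\eta|\le1]\bigr),\\
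\chi(\eta,w)&=1-e^{i\Re(\eta w)}+i\Re(\eta w)\mathbf 1_{|\eta|\le1}.
\end{align*}
We have $|\chi(\eta,w_k)|\le C\min(1,|\eta|^2)$, so $\sum|\delta_k|^2\to0$ by
\eqref{eq:center}. Also $\sum_kw_k=O(1)$, so the second terms of the $\delta_k$
sum to $o(1)$.

By Weyl's theorem, the empirical distribution of the $w_k$ converges to the law
of $\omega=\sum_j\tau_je^{x_jU}\zeta_j$, where $U$ is uniform on $[0,1]$. This
law is rotation invariant. For $0<|\eta|\le K$, the functions
$w\mapsto\chi(\eta,w)/\min(1,|\eta|^2)$ are uniformly bounded and equicontinuous
on compact sets. Hence, uniformly in $|\eta|\le K$,
\[
\frac1n\sum_k\chi(\eta,w_k)=\E_\omega\bigl[1-J_0(|\eta\omega|)\bigr]+o(1)\min(1,|\eta|^2).
\]
By \eqref{eq:levy}, $\limsup n\P[|\eta|>K]\to0$ as $K\to\infty$, and therefore
$\sum\delta_k\to\E\psi(|\omega|)$. Since $\exp(-\E\psi(|\omega|))$ is the
characteristic function of $(S_j(x_j))_j$, we obtain \eqref{eq:joint}.

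\emph{Step 3: integration over the angle.} Let
$f_K(z)=\max(-K,\min(K,\log|z|))$ and
\[
I_{n,\ell}(x)=\int f_K\bigl(e^{-A_n}G_n(e^{x/n+i\theta})\bigr)e^{i\ell\theta}\,d\mm.
\]
Almost every tuple of angles is admissible in Step 2. By Fubini's theorem and
bounded convergence,
\[
\E\prod_{j\le d}I_{n,0}(x_j)\to\E\prod_{j\le d}\E_*f_K(S(x_j)),\qquad
\E|I_{n,\ell}(x)|^2\to0\quad(\ell\ne0).
\]
All these variables are bounded, so the process $I_{n,0}(x)$ converges to
$\E_*f_K(S(x))$.

It remains to let $K\to\infty$. By \eqref{eq:levy}, the Laplace transform of
$e^{2(H_n(0)-A_n)}$ tends to $\exp(-\sigma^2y-\int(1-e^{-yr^2})\nu(dr))$. This is
the transform of a law on $(0,\infty)$. Since $|H_n(x/n)-H_n(0)|\le|x|$, the
sequence $H_n(x/n)-A_n$ is tight. On the event $|H_n(x/n)-A_n|\le K/2$, replacing
$\log|\cdot|$ by $f_K$ changes the integrand by at most
$(\log|G_n|-H_n(x/n))^2/K$. By Lemma \ref{le:main}, the integral of this has mean
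$O(1/K)$. Finally, $\E_*f_K(S(x))\to R(x)$ a.s.\ by Step 1. This proves both
convergence statements.

Being a continuous limit of convex processes, $R$ is convex. A convex function
satisfying \eqref{eq:diff} is differentiable.
\end{proof}

For $\sigma=0$ and $\nu((y,\infty))=y^{-\beta}$ we have $R=R_\beta$. For $\nu=0$
we have $R=R_2+\mathrm{const}$. Adding an independent rotation invariant term
cannot decrease $\E_*\log|\cdot|$, by subharmonicity. This and Jensen's
inequality give, for $\beta<2$,
\begin{equation}\label{eq:sandwich}
-\frac1\beta\log W_1\le R_\beta(0)\le\frac12\log\sum_iW_i^{-2/\beta}.
\end{equation}
In particular, $R_\beta(0)$ is integrable. The points $W_i^{-1/\beta}e^{xU_i}$
form a Poisson process with tail intensity $y^{-\beta}\int_0^1e^{\beta xu}du$.
Hence, for each $x$ and all $\beta\in(0,2]$,
\begin{equation}\label{eq:meanR}
R_\beta(x)\eqd R_\beta(0)+\frac1\beta\log\int_0^1e^{\beta xu}\,du.
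\end{equation}
Taking means and differentiating shows that $R_\beta'(-\infty)=0$ and
$R_\beta'(+\infty)=1$ a.s. So $\Theta_\beta$ is well defined.

\section{Proof of Theorem \ref{th:direct}}
For $\alpha<\infty$ the statement is \cite[Theorem 1.1]{KZ}. We treat the other
cases.

\subsection{The moduli}
Under $(\mathrm F_\infty)$ we have $a_n=a(t_n)\to\infty$. This sequence is slowly
varying \cite[Chapters 0 and 1]{Re}, so $b_n\to\infty$. Since $a(t)\to\infty$, we
have $\bar F(t+v)\sim\bar F(t)$ for fixed $v$, and (T) gives $g\sim\bar F$. Thus
$ng(t_n+va_n)\to e^{-v}$. Proposition \ref{pr:coarse} applies with $A_n=t_n$ and
$q=q_\infty$.

Under $(\mathrm S_\beta)$ with $\beta<2$, choose $A_n$ with
$n\P[|\xi_0|>e^{A_n}]\to1$. By Karamata's theorem, \eqref{eq:levy} holds with
$\sigma=0$ and $\nu((y,\infty))=y^{-\beta}$. Under $(\mathrm S_2)$, choose $A_n$
with $n\E[|\eta|^2;|\eta|\le1]\to1$. Slow variation gives
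$n\P[|\eta|>\eps]\to0$ for each $\eps>0$, so \eqref{eq:levy} holds with
$\sigma=1$ and $\nu=0$. In both cases Proposition \ref{pr:fine} gives
$\Psi_n\to R_\beta-R_\beta(0)$. So $\mu_n$ always has the asserted limit.

\subsection{The arguments}
Let $\phi\in C_c^\infty(\R)$ and $\ell\ne0$. The Laplacian of
$\log|G_n(e^{s+i\theta})|$ is $2\pi$ times the counting measure of the roots.
Integrating by parts, we get
\[
\frac1n\sum_{z\in\ZZ_n}\phi(b_n\log|z|)e^{i\ell\arg z}
=\frac1{a_n}\int\bigl(\phi''(x)-\ell^2b_n^{-2}\phi(x)\bigr)L_{n,\ell}(x/b_n)\,dx.
\]
The right-hand side tends to $0$ in $L^1$. Under $(\mathrm F_\infty)$ this
follows from \eqref{eq:LH}, as $a_n\to\infty$. Under $(\mathrm S_\beta)$ it
follows from Proposition \ref{pr:fine}, because \eqref{eq:LH} provides uniform
integrability. So every subsequential limit of $\Xi_n$ is a.s.\ rotation
invariant, and is therefore determined by its radial part. \qed

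\section{Proof of Proposition \ref{pr:prop}}\label{s:level}

\subsection{Recovering a process from its increments}
We say that a real process $(\Phi(x))_{x\in\R}$ \emph{splits} if for every
$\eps\in(0,1)$ there are independent processes $\Phi^{\le\eps}$ and
$\Phi^{>\eps}$ such that, in probability,
\[
\Phi(x)-\Phi^{\le\eps}(x)\to0\quad(x\to-\infty,\ \eps\text{ fixed}),\qquad
\Phi^{>\eps}(x)\to\Phi(x)\quad(\eps\to0,\ x\text{ fixed}).
\]
We call $\Phi$ \emph{shift-tight} if $\Phi(x)-c(x)$ is tight as $x\to-\infty$,
for some deterministic function $c$.

\begin{lemma}\label{le:level}
Suppose that $\Phi$ and $\tilde\Phi$ split, that $\Phi$ is shift-tight, and that
$\Phi-\Phi(0)\eqd\tilde\Phi-\tilde\Phi(0)$ as processes. Then
$\tilde\Phi(0)\eqd\Phi(0)+\mathrm{const}$.
\end{lemma}

\begin{proof}
Since the increments have the same law, $\tilde\Phi(x)-c(x)$ is tight as well.
Choose $x_j\to-\infty$ such that $\Phi(x_j)-c(x_j)\to Z$ and
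$\tilde\Phi(x_j)-c(x_j)\to\tilde Z$ in distribution. By the splitting property,
$\Phi(x_j)-c(x_j)$ is asymptotically independent of any fixed finite collection
of values of $\Phi$. The same holds for $\tilde\Phi$. In the vector
\[
\bigl(\Phi(x_{j_i})-c(x_{j_i})-\Phi(0)\bigr)_{i\le d}
\]
let $j_d\to\infty$, then $j_{d-1}\to\infty$, and so on. The limit is
$(Z_i-\Phi(0))_{i\le d}$, where the $Z_i$ are independent copies of $Z$,
independent of $\Phi(0)$. Doing the same for $\tilde\Phi$, we find
\[
(Z_i-\Phi(0))_{i\ge1}\eqd(\tilde Z_i-\tilde\Phi(0))_{i\ge1}.
\]
To a sequence $(y_i)$ assign the root $v$ of
$\lim_d\frac1d\sum_{i\le d}\arctan(y_i-v)=0$. By the strong law of large numbers,
this root is a.s.\ a constant minus $\Phi(0)$ for the first sequence, and a
constant minus $\tilde\Phi(0)$ for the second.
\end{proof}

\begin{lemma}\label{le:split}
Every $\Phi_q$ splits, and it is shift-tight if
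$\sup_{w\ge1}(q(w)-q(2w))<\infty$. Every $R_\beta$ splits and is shift-tight.
\end{lemma}

\begin{proof}
Define the two pieces by keeping only the points with $U_i\le\eps$, respectively
$U_i>\eps$. Clearly $\Phi_q^{>\eps}(x)\uparrow\Phi_q(x)$ as $\eps\to0$. For $x>0$
we have
\[
\Phi_q^{>\eps}(-x)\le\Phi_q(0)-\eps x,\qquad
\Phi_q^{\le\eps}(-x)\ge\Phi_q^{\le\eps/2}(0)-\eps x/2.
\]
So $\Phi_q(-x)=\Phi_q^{\le\eps}(-x)$ for all large $x$, and $\Phi_q$ splits.

Under the extra assumption, $q(w)-q(x)\le C+C\log_+(x/w)$ for $w,x\ge1$. We show
that $\Phi_q(-x)-q(x)$ is tight as $x\to\infty$. For each of the finitely many
points with $W_i<1$, we have $q(W_i)-q(x)-xU_i\to-\infty$. The points
$(u,w)=(xU_i,W_i/x)$ form a unit Poisson process on $[0,x]\times(0,\infty)$. For
$v>0$, the expected number of them with $C\log_+(1/w)-u>v$ is at most
$Ce^{-v/C}$. This gives the upper bound. For $x\ge v$, with probability
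$1-e^{-v}$ there is a point with $u\le v$ and $w\le1$, and then
$\Phi_q(-x)-q(x)\ge-v$.

The claim is trivial for $R_2$, so let $\beta<2$. Shift-tightness follows from
\eqref{eq:meanR}. Both pieces of $R_\beta$ are at most $R_\beta$, by
subharmonicity. Their means are given by \eqref{eq:meanR} with the integral taken
over $[0,\eps]$, respectively $[\eps,1]$. Hence both limits in the definition of
splitting hold in $L^1$.
\end{proof}

\subsection{Distinguishing the limits}
Part (1) follows from Propositions \ref{pr:coarse} and \ref{pr:fine}. Since
$q_\alpha$ is strictly decreasing, $\Phi_{q_\alpha}$ is linear near $0$. So no
measure on the list charges the unit circle, and all are proper. If
$\Phi_{q_\alpha}$ or $R_\beta$ has deterministic increments, Lemma
\ref{le:level} shows that its value at $0$ is constant. This is false for
$\Phi_{q_\alpha}(0)=q_\alpha(W_1)$, and by \eqref{eq:sandwich} it is false for
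$R_\beta(0)$ with $\beta<2$. This proves (3).

We turn to (2). The map $z\mapsto z^{\langle1/a\rangle}$ replaces $\Phi(x)$ by
$\Phi(ax)/a$, and it preserves splitting and shift-tightness. The two families
are separated by (1). If rescalings of $\Pi_\alpha$ and $\Pi_{\alpha'}$ have the
same law, then by Lemma \ref{le:level} the variables $q_\alpha(W_1)$ and
$q_{\alpha'}(W_1)$ are of the same type. So $\alpha=\alpha'$.

Now suppose that $R_\beta(ax)/a$ and $R_{\beta'}(a'x)/a'$ have increments with the
same law. By (3) we may assume $\beta,\beta'<2$. Comparing means through
\eqref{eq:meanR} gives $\beta a=\beta'a'$. Lemma \ref{le:level} then gives
\[
\beta R_\beta(0)\eqd\beta'R_{\beta'}(0)+v_0
\]
for a constant $v_0$. The sum in \eqref{eq:sandwich} is a positive stable
variable with tail $\sim y^{-\beta/2}$. So both bounds in \eqref{eq:sandwich}
have the same tail, and $\P[\beta R_\beta(0)>v]\sim e^{-v}$ as $v\to\infty$, for
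every $\beta<2$. Therefore $v_0=0$, and the means are equal.

To compute them, note that $\log\rho=\int_\R(J_0(e^v)-J_0(\rho e^v))\,dv$, and
that the integral of the absolute value is at most $C+|\log\rho|$. So a rotation
invariant $S$ with $\E|\log|S||<\infty$ and characteristic function $\hat S$
satisfies
\begin{equation}\label{eq:frullani}
\E\log|S|=\int_\R\bigl(J_0(e^v)-\hat S(e^v)\bigr)\,dv.
\end{equation}
In our case $\hat S(r)=\exp(-c_\beta r^\beta)$, where
$c_\beta=\int_0^\infty J_1(y)y^{-\beta}dy=2^{-\beta}\Gamma(1-\frac\beta2)/\Gamma(1+\frac\beta2)$.
With $\gamma$ denoting Euler's constant, \eqref{eq:frullani} evaluates to
$\log2-\gamma+(\gamma+\log c_\beta)/\beta$. Thus
\[
\beta\,\E R_\beta(0)=\gamma(1-\beta)+\log\Gamma(1-\beta/2)-\log\Gamma(1+\beta/2).
\]
The function $\Gamma'/\Gamma$ is strictly concave and equals $-\gamma$ at $1$, so
the right-hand side has positive derivative on $(0,2)$. Hence $\beta=\beta'$.
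\qed

\section{Proofs of Theorems \ref{th:converse} and \ref{th:mean}}

\subsection{Compactness}
Throughout this section we assume that
\begin{equation}\label{eq:M}
\E\mu_n\text{ converges weakly to a probability measure on }\R.
\end{equation}
This holds under the hypothesis of Theorem \ref{th:converse}. Put
\[
D_n(t)=\E[L_n(0)-L_n(-t/n)]=\int_0^t\E\mu_n([-\infty,-y/a_n])\,dy.
\]
By \eqref{eq:M}, $D_n(a_nx)/a_n$ converges locally uniformly to a function $h(x)$
with $h(x)=o(x)$ as $x\to\infty$.

\begin{lemma}\label{le:compact}
We have $\liminf a_n>0$. For every $K>1$ there is $C_K$ such that
$Q(Kn)-Q(n/K)\le C_Ka_n$ for all large $n$.
\end{lemma}

\begin{proof}
Given $G_n\not\equiv0$, each ratio $|\xi_k|^2/\sum_j|\xi_j|^2$ has mean
$1/(n+1)$. By Jensen's inequality and \eqref{eq:LH},
\[
\liminf_nD_n(t)\ge-\frac12\log\int_0^1e^{-2tu}du-C.
\]
This is positive for large $t$. If $a_n\to0$ along a subsequence, then
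\eqref{eq:M} gives $D_n(t)\to0$ along it, which is a contradiction.

For the second claim we use \eqref{eq:rep}. Consider the event that $W_1\le1/K$
and that there is no point with $U_i\le2/3$ and $W_i\le2K$. It has probability
$p_K>0$. On this event $T_n(0)\ge Q(Kn)$, while $Y_k\le Q(n/K)$ for all
$k\le n/2$. If $Q(Kn)-Q(n/K)\ge xa_n$, it follows that
$T_n(0)-T_n(-x/b_n)\ge xa_n/2$ on this event. The difference is always
nonnegative, so \eqref{eq:LT} gives $D_n(a_nx)\ge p_Kxa_n/2-C$. If the claim were
false, we would get $h(x)\ge p_Kx/2-C'$ for all $x$. This contradicts
$h(x)=o(x)$.
\end{proof}

Take $A_n=Q(n)$. Along a subsequence on which $a_n\to\infty$, Lemma
\ref{le:compact} shows that $q_n(w)$ is bounded for each $w$. By Helly's theorem,
Proposition \ref{pr:coarse} applies along a further subsequence. We take the
limit $q$ to be right-continuous.

Now consider a subsequence on which $a_n$ is bounded. Since $ng(A_n)=1$, the
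measures $n(1-e^{-r^2})\P[|\eta|\in dr]$ have total mass tending to $1$. Along a
further subsequence they converge on $[0,\infty]$. Call the mass of the limit at
zero $\sigma^2$, and write its part on $(0,\infty)$ as $(1-e^{-r^2})\nu(dr)$. By
Lemma \ref{le:compact}, for each $K$ there is $v_K$ such that eventually
$ng(A_n+v_K)\le1/K$ and $ng(A_n-v_K)\ge K$. The first inequality excludes mass at
$\infty$. Thus \eqref{eq:levy} holds, and
\begin{equation}\label{eq:gstar}
ng(A_n+v)\to g_*(v):=\sigma^2e^{-2v}+\int\bigl(1-e^{-r^2e^{-2v}}\bigr)\nu(dr).
\end{equation}
By the second inequality $g_*$ is unbounded, so $\sigma>0$ or $\nu$ is infinite.
Hence Proposition \ref{pr:fine} applies. If also $a_n\to a$, then
$\Psi_n(x)\to(R(ax)-R(0))/a$.

Under the hypothesis of Theorem \ref{th:converse}, $\mu_n$ converges to a random
probability measure $\mu$ on $\R$. A subsequence of the first kind shows that
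$\mu$ is a.s.\ purely atomic. A subsequence of the second kind shows that $\mu$
a.s.\ has no atoms. They cannot both exist. So \emph{either $a_n\to\infty$, or
$a_n$ is bounded}.

\subsection{Proof of Theorem \ref{th:converse} in the case $a_n\to\infty$}
There are infinitely many $n$ with $a_n=\max_{m\le n}a_m$. For such $n$, Lemma
\ref{le:compact} gives $Q(t)-Q(t/2)\le Ca_n$ for $t_0\le t\le n+1$, where $C$ and
$t_0$ do not depend on $n$. Let $q$ be a limit of $q_n$ along these $n$. Then
$q(w)-q(2w)\le C$ for $w\ge1$, so $\Phi_q$ is shift-tight by Lemma
\ref{le:split}.

Let $\tilde q$ be any other subsequential limit of $q_n$. Both $d\Phi_q'$ and
$d\Phi_{\tilde q}'$ have the law of $\mu$. By Lemma \ref{le:level},
$\tilde q(W_1)\eqd q(W_1)+\mathrm{const}$. Now
\[
X_n:=\frac{T_n(0)-A_n}{a_n}\eqd q_n(W_1).
\]
So the sequence $X_n$ is tight, and all its limit laws are translates of a single
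law. Center $X_n$ by the root $v_n$ of $\E\arctan(X_n-v_n)=0$. Then $X_n-v_n$
converges in distribution along the full sequence. The limit is nondegenerate.
Indeed, a constant $q$ would give $\Phi_q(x)-\Phi_q(0)=x_+$, that is,
$\mu=\delta(0)$, whereas $\Xi$ is proper.

Since $T_n(0)=\max_{k\le n}Y_k$, the Fisher--Tippett--Gnedenko theorem
\cite[Proposition 0.3]{Re} shows that $Y_0$ lies in a max-domain of attraction,
with scaling constants $a_n$. As $Y_0$ is unbounded above, the limit is of
Fr\'echet or Gumbel type. The limit law is continuous and $a_n\to\infty$, so
$ng(Q(n)+v)\to1$ for each fixed $v$. By monotonicity, $g(t+v)/g(t)\to1$, and (T)
gives $g\sim\bar F$. Hence $\log|\xi_0|$ lies in the same domain of attraction,
with the same constants. By the standard description of these domains
\cite[Chapter 1]{Re}, this is $(\mathrm F_\alpha)$ for some
$\alpha\in(0,\infty]$. Convergence of types \cite[Proposition 0.2]{Re} gives
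$b_n/b_n^*\to c\in(0,\infty)$. Theorem \ref{th:direct} now identifies $\Xi$.

\subsection{Proof of Theorem \ref{th:converse} in the case of bounded $a_n$}
\label{s:bounded}
The next lemma uses only the convergence of the means.

\begin{lemma}\label{le:mercer}
Assume \eqref{eq:M}, and let $a_n$ be bounded. Then every subsequence has a
further subsequence along which, for some $\beta\in(0,2]$ and $a>0$,
\[
a_n\to a,\qquad ng(Q(n)+v)\to e^{-\beta v},\qquad
\Psi_n(x)\to\frac{R_\beta(ax)-R_\beta(0)}a.
\]
The product $\beta a$ does not depend on the subsequence.
\end{lemma}

\begin{proof}
Pass to a subsequence along which \eqref{eq:levy} and \eqref{eq:gstar} hold and
$a_n\to a$.

\emph{Step 1: growth of $\psi$.} The whole sequence $a_n$ is bounded, so Lemma
\ref{le:compact} gives $g(v+C)\le g(v)/2$ for large $v$. Thus
$g_*(v+C)\le g_*(v)/2$ for all $v\in\R$. Also, $e^{2v}g_*(v)$ is nondecreasing by
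\eqref{eq:gstar}. The ratio of $1-J_0(y)$ to $1-e^{-y^2}$ is bounded above and
away from zero, so $\psi(e^v)\asymp g_*(-v)$. It follows that
\begin{equation}\label{eq:K}
\KK(v):=\int_{-\infty}^v\psi(e^y)\,dy\quad\text{satisfies}\quad
c\le\KK'(v)/\KK(v)\le C\quad(v\in\R).
\end{equation}
Define $B(y)=\int_\R(J_0(e^v)-e^{-y\KK(v)})\,dv$ for $y>0$. Substituting
$z=\KK(v)$, we get
\begin{equation}\label{eq:B}
yB'(y)=y\int_0^\infty e^{-yz}\,\frac{\KK}{\KK'}\bigl(\KK^{-1}(z)\bigr)\,dz\in[1/C,1/c].
\end{equation}

\emph{Step 2: changing the degree.} Let $\lambda>0$. For the degrees
$\lfloor\lambda n\rfloor$ and the same constants $A_n$, relation \eqref{eq:levy}
holds with $(\lambda\sigma^2,\lambda\nu)$ in place of $(\sigma^2,\nu)$. Let
$S_\lambda$ be the corresponding process, and let
$M(\lambda,t)=\E\log|S_\lambda(-t)|$. This is finite: by \eqref{eq:K},
$S_\lambda(-t)$ has a bounded density and a finite moment of some positive order.
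Proposition \ref{pr:fine} and bounded convergence give
$D_{\lfloor\lambda n\rfloor}(t)\to M(\lambda,0)-M(\lambda,t)$. Let $a(\lambda)>0$
be a limit point of $a_{\lfloor\lambda n\rfloor}$ along our subsequence. Then
\[
a(\lambda)h\bigl(t/a(\lambda)\bigr)=M(\lambda,0)-M(\lambda,t).
\]
By \eqref{eq:frullani}, for $t>0$,
\[
M(\lambda,t)=\int_\R\Bigl(J_0(e^v)-\exp\Bigl\{-\frac\lambda t\bigl(\KK(v)-\KK(v-t)\bigr)\Bigr\}\Bigr)dv.
\]
Since $\KK(v-t)\le e^{-ct}\KK(v)$, this lies between $B((1-e^{-ct})\lambda/t)$ and
$B(\lambda/t)$. Using \eqref{eq:B}, we obtain, uniformly in $\lambda>0$ and
$t\ge1$,
\begin{equation}\label{eq:key}
a(\lambda)h\bigl(t/a(\lambda)\bigr)=M(\lambda,0)-B(\lambda/t)+O(e^{-ct}).
\end{equation}

\emph{Step 3: solving \eqref{eq:key}.} Fix $\lambda$, put $t=a(\lambda)x$, and let
$x\to\infty$. By \eqref{eq:B} we get $a(\lambda)h(x)=-B(1/x)+O(1)$, and
$-B(1/x)\to\infty$. So $a(\lambda)=\lim_x(-B(1/x))/h(x)$ does not depend on
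$\lambda$. Next put $\lambda=yt$ and $\lambda=y't$ in \eqref{eq:key}, and
subtract. The left-hand sides cancel, so
\[
B(y)-B(y')=\lim_{t\to\infty}\bigl(M(yt,0)-M(y't,0)\bigr).
\]
The limit depends only on $y/y'$. Hence $yB'(y)$ is a constant, which we call
$1/\beta$. By \eqref{eq:B} and uniqueness of Laplace transforms,
$\KK'/\KK\equiv\beta$. So $\psi(r)$ is a multiple of $r^\beta$.

By uniqueness in the L\'evy--Khintchine formula, either $\beta=2$ and $\nu=0$, or
$\beta<2$, $\sigma=0$ and $\nu((y,\infty))$ is a multiple of $y^{-\beta}$. Since
$g_*(0)=1$, we get $g_*(v)=e^{-\beta v}$. Also, $R$ is distributed as $R_\beta$
plus a constant. Finally, \eqref{eq:meanR} gives
\[
h(x)=\frac1{\beta a}\log\frac{\beta ax}{1-e^{-\beta ax}},
\]
so $h$ determines $\beta a$.
\end{proof}

Under the hypothesis of Theorem \ref{th:converse}, all subsequential limits of
$\Psi_n$ have the same law. By Proposition \ref{pr:prop}(2), the number $\beta$ in
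Lemma \ref{le:mercer} does not depend on the subsequence. Then neither does $a$.
So $b_n\sim n/a$, and $ng(Q(n)+v)\to e^{-\beta v}$ along the full sequence. By
monotonicity, $g(t+v)/g(t)\to e^{-\beta v}$, and (T) gives $(\mathrm S_\beta)$.
Theorem \ref{th:direct} identifies $\Xi$. This completes the proof of Theorem
\ref{th:converse}. \qed

\subsection{Proof of Theorem \ref{th:mean}}
Take $b_n=n$. Under $(\mathrm S_\beta)$, Theorem \ref{th:direct} and
\eqref{eq:meanR} show that $\E\mu_n$ converges to the law with the continuous
distribution function $(1-e^{-\beta x})^{-1}-(\beta x)^{-1}$. This gives
\eqref{eq:IZ}.

Conversely, suppose that $\varphi_n\to\varphi$ and $\varphi(+\infty)=1$.
Reversing the order of the coefficients inverts the roots and preserves the law
of $G_n$. Hence
\[
\E\mu_n([-\infty,-t))=\E\mu_n((t,\infty])+o(1)=\tfrac12(1-\varphi(t))+o(1),\qquad t>0.
\]
So \eqref{eq:M} holds with $a_n=1$. In Lemma \ref{le:mercer} we have $a=1$, and
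therefore $\beta$ is the same for all subsequences. As above, (T) gives
$(\mathrm S_\beta)$. \qed

\begin{thebibliography}{99}

\bibitem{AP} J.~Angst and G.~Poly, Variations on Salem--Zygmund results for
random trigonometric polynomials. Application to almost sure nodal asymptotics,
arXiv:1912.09928.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular
Variation}, Cambridge Univ. Press, 1987.

\bibitem{Do} Y.~Q. Do, Real roots of random polynomials with coefficients of
polynomial growth: a comparison principle and applications, arXiv:1905.02101.

\bibitem{GZ} F.~G\"otze and D.~Zaporozhets, On the distribution of complex roots
of random polynomials with heavy-tailed coefficients, arXiv:1104.5360.

\bibitem{IZap} I.~Ibragimov and D.~Zaporozhets, On distribution of zeros of random
polynomials in complex plane, in \emph{Prokhorov and Contemporary Probability
Theory}, Springer, 2013.

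\bibitem{IZei} I.~Ibragimov and O.~Zeitouni, On roots of random polynomials,
\emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 2427--2441.

\bibitem{IKM} A.~Iksanov, Z.~Kabluchko and A.~Marynych, Local universality for
real roots of random trigonometric polynomials, arXiv:1601.05740.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets, Roots of random polynomials whose
coefficients have logarithmic tails, \emph{Ann. Probab.} \textbf{41} (2013),
3542--3581.

\bibitem{Ka} S.~Kawada, Universal radial laws for random polynomials: Erd\H os
problem \#522 and non-universal fluctuations, arXiv:2610.11324.

\bibitem{Ko} I.~Kotlarski, On characterizing the gamma and the normal
distribution, \emph{Pacific J. Math.} \textbf{20} (1967), 69--76.

\bibitem{Ma} P.~Manrique, The condition number of a random banded Toeplitz matrix
is typically large, arXiv:2602.12581.

\bibitem{Na} F.~L. Nazarov, Local estimates for exponential polynomials and their
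applications to inequalities of the uncertainty principle type, \emph{St.
Petersburg Math. J.} \textbf{5} (1994), 663--717.

\bibitem{NNS} F.~Nazarov, A.~Nishry and M.~Sodin, Log-integrability of Rademacher
Fourier series, with applications to random analytic functions, \emph{St.
Petersburg Math. J.} \textbf{25} (2014), 467--494.

\bibitem{Re} S.~I. Resnick, \emph{Extreme Values, Regular Variation, and Point
Processes}, Springer, 1987.

\bibitem{SV} L.~A. Shepp and R.~J. Vanderbei, The complex zeros of random
polynomials, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 4365--4384.

\bibitem{So} K.~S\"oze, Real zeroes of random polynomials, I. Flip-invariance,
Tur\'an's lemma, and the Newton--Hadamard polygon, arXiv:1601.04850.

\bibitem{Ya} O.~Yakir, Approximately half of the roots of a random Littlewood
polynomial are inside the disk, arXiv:2011.06234.

\end{thebibliography}

\end{document}
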